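# The sharp spectral gap threshold for random expanding maps of the line, and generalised Takagi functions with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaerisch and Sumi proved that the transition operator of a random expanding system on the line has a spectral gap on $\mathcal C^\alpha$ for small $\alpha$, and for all $\alpha<\alpha_-$ under a strong separation condition. We determine the exact range for every system: there is a gap if and only if $\alpha$ is smaller than the Frostman exponent of the associated self-conformal measure. We also prove a two-sided comparison between this measure and the increments of generalised Takagi functions. It extends the increasing part of their multifractal analysis to large classes of overlapping systems. These include all systems of two maps, all affine systems with a common slope, and almost all affine systems.

## 1. Introduction

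### 1.1 Setting

We use the standing assumptions of [JS]. A *system* is a family $f_1,\dots,f_{s+1}$, $s\ge1$, of $C^{1+\epsilon}$ diffeomorphisms of $\mathbb R$ with $f_i'\ge\lambda>1$ and no common fixed point. The compactification $\overline{\mathbb R}=\mathbb R\cup\{\pm\infty\}$ carries a compatible metric $d$, bi-Lipschitz equivalent to the Euclidean metric on compact subsets of $\mathbb R$. The $f_i$ fix $\pm\infty$ and are $S$-Lipschitz near each of these two points, for some $S\in(0,1)$. In particular they are Lipschitz on $\overline{\mathbb R}$.

Fix a positive probability vector $p$. The letter $u$ denotes a variable vector near $p$, with free coordinates $u_1,\dots,u_s$ and $u_{s+1}=1-u_1-\dots-u_s$. The transition operator is
$$M_uh=\sum_i u_i\,h\circ f_i .$$
It acts on the space $\mathcal C^\alpha$, $0<\alpha\le1$, of complex $\alpha$-Hölder functions on $(\overline{\mathbb R},d)$. The norm $\|\cdot\|_\alpha$ is the Hölder constant plus the supremum norm. The operator has a *spectral gap* if its spectrum consists of finitely many eigenvalues of modulus one and a set contained in a disc $\{|z|\le\theta\}$ with $\theta<1$.

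Put $\phi_i=f_i^{-1}$. For a word $w=w_1\cdots w_n$ put
$$\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n},\qquad f_w=\phi_w^{-1},\qquad u_w=u_{w_1}\cdots u_{w_n}.$$
Let $\pi(\omega)=\lim_n\phi_{\omega_1\cdots\omega_n}(0)$ be the coding map and $J$ its image. The extreme points $a<b$ of $J$ are the least and greatest of the fixed points of the $\phi_i$. Fix a compact interval $K\supset[a-1,b+1]$ such that the $f_i$ are $S$-Lipschitz on both components of $\overline{\mathbb R}\setminus K$.

Let $\mu_u$ be the image under $\pi$ of the Bernoulli measure with weights $u$, and let $T_u(x)=\mu_u((-\infty,x])$. This is the probability that the random orbit of $x$ tends to $+\infty$. We omit the subscript when $u=p$.

A *generalised Takagi function* is a function
$$C=DT_u,\qquad D=\sum_{|\mathbf n|\le k}\beta_{\mathbf n}\,\partial_u^{\mathbf n}\Big|_{u=p},\qquad\beta_{\mathbf n}\in\mathbb R .$$
Throughout, $D\neq0$ has order exactly $k$. The pointwise Hölder exponent of $C$ and the lower local dimension of $\mu$ are
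$$H_C(x)=\liminf_{r\to0}\frac{\log\operatorname{osc}(C,B(x,r))}{\log r},\qquad \ell(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$

The *open set condition* (OSC) requires a nonempty bounded open interval $O$ such that the $\phi_i(O)$ are disjoint subsets of $O$. The *separating condition* also requires their closures to be disjoint.

A system is *affine* if $\phi_i(x)=r_ix+t_i$. It is then *exponentially separated* if there is $c>0$ such that, for infinitely many $n$, all distinct words $v,w$ of length $n$ satisfy $|\log(r_v/r_w)|+|\phi_v(0)-\phi_w(0)|\ge c^n$.

### 1.2 Previous results

Let
$$\alpha_-=\inf_\omega\liminf_{n\to\infty}\frac{\log p_{\omega_1\cdots\omega_n}}{\log|\phi_{\omega_1\cdots\omega_n}K|}.$$
Jaerisch and Sumi [JS] proved the following.

- $M$ has a spectral gap on $\mathcal C^\alpha$ for some $\alpha>0$. Under the separating condition it has one for every $\alpha<\alpha_-$ (Theorem 1.1).
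- Under the OSC, the level sets of $H_C$ obey the multifractal formalism (Theorem 1.3), and $\sup\{\alpha:C\in\mathcal C^\alpha\}=\alpha_-$ (Theorem 1.4).
- Under the OSC, $\|M^n\|_\alpha\to\infty$ for $\alpha_-<\alpha<1$ (Corollary 1.5).

Later work treats distribution functions of Gibbs measures, again under the OSC [JS2, AJ].

With overlaps, much is known about the measure $\mu$, which is the case $k=0$. Feng proved the multifractal formalism at the points $q\ge1$ where the $L^q$-spectrum is differentiable [F1]. He also proved it on the whole increasing part under asymptotically weak separation [F2]. For exponentially separated affine systems there are explicit formulas due to Hochman [Ho], Shmerkin [Sh] and Barral–Feng [BF].

These results do not cover $k\ge1$, where contributions from overlapping cylinders have different signs and may cancel. I know of no earlier multifractal result for $k\ge1$ with overlaps, and of no improvement of [JS, Theorem 1.1].

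### 1.3 New results

Define the Frostman exponent
$$\alpha_*=\alpha_*(p)=\sup\Big\{\alpha\ge 0:\ \sup_{x\in\mathbb R,\,r>0}r^{-\alpha}\mu(B(x,r))<\infty\Big\}\le1 .$$
For $\alpha\ge0$ put
$$Z_n(\alpha)=\sup_{x}\sum_{|w|=n,\ f_w(x)\in K}p_w\,f_w'(x)^\alpha,\qquad \rho(\alpha)=\lim_{n\to\infty} Z_n(\alpha)^{1/n}.$$

**Theorem A.** *For every system, every $p$ and every $\alpha\in(0,1]$, the following hold.*

1. *$\rho$ is continuous and strictly increasing, $\alpha_*>0$, and $\rho(\alpha_*)=1$. Moreover $|\alpha_*(p)-\alpha_*(p')|\le\max_i|\log(p_i/p_i')|/\log\lambda$.*
2. *The essential spectral radius of $M$ on $\mathcal C^\alpha$ satisfies $\rho(\alpha)\le r_{\rm ess}\le\max\{\rho(\alpha),S^\alpha\}$.*
3. *$M$ has a spectral gap on $\mathcal C^\alpha$ **if and only if** $\alpha<\alpha_*$. In that case $M_u$ has a gap for all $u$ near $p$, and $u\mapsto T_u\in\mathcal C^\alpha$ is real-analytic near $p$.*
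4. *If $\alpha\ge\alpha_*$, then $r_{\rm ess}=\rho(\alpha)$ and $\|M^n\|_\alpha\ge\lambda^{n(\alpha-\alpha_*)}$.*

Under the OSC, $\alpha_*=\alpha_-$ by [JS, Theorem 1.4]. So the OSC suffices in [JS, Theorem 1.1], and the gap always fails at the endpoint. For exponentially separated affine systems, Shmerkin's formula (2) below gives
$$\alpha_*=\min\Big\{1,\ \min_i\frac{\log p_i}{\log r_i}\Big\}.$$

For a compact interval $I=[x,y]$ write $h[I]=h(y)-h(x)$.

**Theorem B.** *For every system and every $C$ there is a constant $A$ such that*
$$|C[I]|\le A\,\mu(I)\big(1+|\log\mu(I)|\big)^k$$
*for all $I$, the right side being $0$ if $\mu(I)=0$. Suppose in addition that one of the following holds.*

- *(i) $s=1$.*
- *(ii) The system is affine, $r_1=\dots=r_{s+1}$, and $C\not\equiv0$.*
- *(iii) The system is affine and the $2s+2$ numbers $r_i,t_i$ are algebraically independent over $\mathbb Q$.*
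- *(iv) The system satisfies the OSC, or is a sufficiently small perturbation of such a system (uniformly on $K$, for the maps $\phi_i$).*
- *(v) One of $a,b$ is fixed by only one map $\phi_i$, and $D\big((u_i-p_i)^k\big)\ne0$.*

*Then there are $c>0$ and a finite set $G$ of increasing $C^1$ diffeomorphisms of $\mathbb R$ such that*
$$\max_{g\in G}|C[gI]|\ge c\,\mu(I)\qquad\text{for all compact intervals } I\subset K.\tag{1}$$

Cases (i), (ii), (iii) and (v) allow arbitrarily heavy overlaps. Case (iii) holds for Lebesgue almost every affine system. The perturbation size in (iv) does not depend on $p$ or $D$. Some hypothesis is needed: if $s\ge2$, $f_1=f_2$ and $D=\partial_1-\partial_2$, then $C\equiv0$.

Let $\mathcal D_n$ be the half-open dyadic intervals of length $2^{-n}$. For $q>0$ set
$$\Sigma_n(q)=\sum_{I\in\mathcal D_n}\mu(I)^q,\qquad\tau(q)=\liminf_{n\to\infty}-\tfrac1n\log_2\Sigma_n(q).$$
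For affine systems define $\tau_0(q)$ by $\sum_ip_i^qr_i^{-\tau_0(q)}=1$. Shmerkin [Sh, Theorem 6.6] proved that exponential separation implies
$$\tau(q)=\min\{q-1,\tau_0(q)\}\qquad(q\ge1).\tag{2}$$
Since $q\alpha_*-1\le\tau(q)\le q\alpha_*$, letting $q\to\infty$ gives the formula for $\alpha_*$ above.

**Theorem C.** *Suppose that (1) holds, for instance in any of the cases (i)–(v).*

1. *$\sup\{\alpha:C\in\mathcal C^\alpha\}=\alpha_*$.*
2. *For every $\alpha\in\mathbb R$, $\dim_H\{H_C\le\alpha\}=\dim_H\{\ell\le\alpha\}$.*
3. *If $q>1$ and $\alpha=\tau'(q)$ exists, then $\dim_H\{H_C=\alpha\}=q\alpha-\tau(q)$.*
4. *If the system is affine and exponentially separated, and $\sum_i r_i\le1$, then*
$$\dim_H\{H_C=\alpha\}=\inf_{q\in\mathbb R}\big(q\alpha-\tau_0(q)\big)\qquad\text{for all }\alpha\in[\alpha_-,\tau_0'(0)].$$
5. *Under the OSC, $H_C(x)=\ell(x)$ for every $x$.*

Part 4 is the formula of [JS, Theorem 1.3] on the whole increasing part of the spectrum. It applies, for example, to every $C\not\equiv0$ for the overlapping contractions $x/3$, $(x+1)/3$, $(x+\sqrt2)/3$. Parts 1–3 apply to every biased Bernoulli convolution and all its derivatives in the bias. Part 5 strengthens [JS, Theorem 1.3] in its own setting, since the level sets themselves do not depend on $C$.

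I do not prove (1) for every system and every $C\not\equiv0$. Nor do I treat the decreasing part of the spectrum with overlaps, where the formalism can fail already for $\mu$ (see the references in [BF]).

## 2. Proof of Theorem A

The constants implicit in $\lesssim$ and $\asymp$ do not depend on words, points, scales or $n$.

We have $\phi_iK\subset\operatorname{int}K$, and each $f_i$ maps each component of $\overline{\mathbb R}\setminus K$ into itself. The standard bounded distortion estimate says that $\phi_w'\asymp|\phi_wK|$ on $K$. Equivalently,
$$f_w'(x)\asymp|\phi_wK|^{-1}\quad\text{whenever } f_w(x)\in K.$$
For $0<r\le1$ let $W_r$ be the set of words $w$ with $|\phi_wK|\le r$ that have no proper prefix with this property. Then $|\phi_wK|\asymp r$ for $w\in W_r$, and
$$\mu=\sum_{w\in W_r}p_w\,\mu\circ f_w .\tag{3}$$

### 2.1 The threshold

An orbit that leaves $K$ never returns, so $Z_{n+m}\le Z_nZ_m$. Thus $\rho(\alpha)=\inf_{n\ge1} Z_n(\alpha)^{1/n}$ exists, and $\rho(\alpha)\ge p_1$. With $\Lambda=\max_i\max_Kf_i'$ we have
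$$\lambda^t\rho(\alpha)\le\rho(\alpha+t)\le\Lambda^t\rho(\alpha)\qquad(t\ge0).\tag{4}$$
If $\phi_i$ and $\phi_j$ have different fixed points, then $\phi_i^nK\cap\phi_j^nK=\varnothing$ for large $n$. For such $n$ we have $Z_n(0)<1$, so $\rho(0)<1$. By (4) there is a unique $\gamma>0$ with $\rho(\gamma)=1$. We show that $\gamma=\alpha_*$.

Let $0<\alpha<\gamma$. By bounded distortion there is $c>0$ such that, for $w\in W_r$, the $cr$-neighbourhood of $\phi_w[a,b]$ lies in $\phi_wK$. Hence (3) gives
$$\mu(B(x,cr))\le\sum_{w\in W_r,\ f_w(x)\in K}p_w\lesssim r^\alpha\sum_nZ_n(\alpha).$$
The series converges, so $\alpha_*\ge\gamma$.

Conversely, let $0<\alpha<\beta<\alpha_*$, and fix $x$ and $n$. Consider the words of length $n$ with $f_w(x)\in K$ and $e^m\le f_w'(x)<e^{m+1}$. Their intervals $\phi_wK$ lie within distance $O(e^{-m})$ of $x$, so their total weight is $\lesssim e^{-m\beta}$. Only $m\ge n\log\lambda-1$ can occur. Summing over $m$ gives $Z_n(\alpha)\lesssim\lambda^{-n(\beta-\alpha)}$, so $\alpha<\gamma$. Thus $\gamma=\alpha_*$.

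Replacing $p$ by $p'$ changes $\log\rho(\alpha)$ by at most $\max_i|\log(p_i/p_i')|$. Together with (4), this proves part 1.

Note also that $\mu(\{x\})\le Z_n(0)\to0$, so $\mu$ has no atoms. By expansion, $f_{\omega_1\cdots\omega_n}(x)$ tends to $+\infty$ if $x>\pi(\omega)$ and to $-\infty$ if $x<\pi(\omega)$. Hence, for continuous $h$,
$$M^nh\to\Pi h:=h(+\infty)\,T+h(-\infty)\,(1-T)\quad\text{pointwise}.\tag{5}$$

### 2.2 The essential spectral radius

Part 2 is analogous to known formulas for Ruelle transfer operators [GL]. We use Hennion's theorem [He], in the following form. Suppose the unit ball of a Banach space $(X,\|\cdot\|)$ is totally bounded for a weaker norm $|\cdot|$. If a bounded operator $L$ satisfies $\|L^nh\|\le a_n\|h\|+b_n|h|$ for all $n$ and $h$, then $r_{\rm ess}(L)\le\liminf a_n^{1/n}$.

*Upper bound.* Put
$$L_n=\lim_{\delta\to0}\ \sup_{0<d(x,y)<\delta}\ \sum_{|w|=n}p_w\Big(\frac{d(f_wx,f_wy)}{d(x,y)}\Big)^\alpha .$$
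By compactness, $L_n$ is attained along a sequence of pairs converging to some $(z,z)$. If $z\notin K$, then $L_n\le S^{\alpha n}$.

If $z\in K$, then for each $w$ let $v$ be its longest prefix with $f_v(z)\in K$. In the limit, the map $f_v$ multiplies the distance by at most a constant times $f_v'(z)$. The next letter, if there is one, costs a bounded factor. Each remaining letter contracts by $S$. Grouping the words by $v$, we get in both cases
$$L_n\lesssim\sum_{j=0}^nZ_j(\alpha)S^{\alpha(n-j)} .$$
Pairs at distance at least a fixed $\delta$ are controlled by $\|h\|_\infty$. So there are constants $b_n$ with
$$\|M^nh\|_\alpha\le(L_n+S^{\alpha n})\|h\|_\alpha+b_n\|h\|_\infty .$$
The Arzelà–Ascoli and Hennion theorems give $r_{\rm ess}\le\max\{\rho(\alpha),S^\alpha\}$.

*Lower bound.* Fix $n$, and choose $x$ at which the sum defining $Z_n(\alpha)$ is at least $Z_n(\alpha)/2$. Let
$$Y=\{f_w(x):|w|=n\},\qquad h_\delta=\min\{d(\cdot,Y),\delta\}^\alpha\quad(0<\delta\le1).$$
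Then $\|h_\delta\|_\alpha\le2$ and $M^nh_\delta(x)=0$. Given $\delta$, every $y\ne x$ close enough to $x$ satisfies
$$M^nh_\delta(y)=\sum_{|w|=n}p_w\,d(f_wx,f_wy)^\alpha\ge2cZ_n(\alpha)\,d(x,y)^\alpha ,$$
where $c>0$ is independent of $n$ and $\delta$. Since $M^nh_{\delta'}(y)\le(\delta')^\alpha$, it follows that $\|M^n(h_\delta-h_{\delta'})\|_\alpha\ge cZ_n(\alpha)$ for all sufficiently small $\delta'$.

We therefore obtain a sequence in the ball of radius $2$ whose images under $M^n$ are pairwise at least $cZ_n(\alpha)$ apart. So $M^n$ has distance at least $cZ_n(\alpha)/4$ from the compact operators. Taking $n$th roots gives $r_{\rm ess}\ge\rho(\alpha)$.

This proves part 2. Part 4 follows from parts 1 and 2 and (4).

### 2.3 The gap

Let $\alpha<\alpha_*$, so that $r_{\rm ess}<1$. The spectral subspace for $\{|z|\ge1\}$ is finite-dimensional. On it the powers of $M$ converge pointwise by (5), hence in norm. A matrix whose powers converge and whose eigenvalues all have modulus at least one is the identity. So $M$ has a spectral gap, and for some $\theta<1$,
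$$\|M^n-\Pi\|_\alpha\lesssim\theta^n.\tag{6}$$
By the continuity of $\alpha_*$, there is a gap for all $u$ near $p$.

Conversely, suppose that $M$ has a spectral gap on $\mathcal C^\alpha$. The definition does not require finite multiplicities, so we first prove that the spectral subspace $X_1$ for the unit circle is finite-dimensional.

Fix $0<\beta<\min\{\alpha,\alpha_*\}$. For $h\in X_1$ put $h_n=(M|_{X_1})^{-n}h$. Then $\|h_n\|_\beta\lesssim\|h_n\|_\alpha\le e^{o(n)}$. Also $\Pi h_n=\Pi h$, because $M$ preserves values at $\pm\infty$. By (6) on $\mathcal C^\beta$,
$$\|h-\Pi h\|_\beta=\|(M^n-\Pi)h_n\|_\beta\to0 .$$
So $\dim X_1\le2$, and hence $r_{\rm ess}<1$. Parts 1 and 2 now give $\alpha<\alpha_*$.

It remains to prove analyticity. Let $\alpha<\alpha_*$ and $X_0=\{h\in\mathcal C^\alpha:h(\pm\infty)=0\}$. Every $M_u$ preserves $X_0$, and by (6) some power of $M|_{X_0}$ has norm less than one. After increasing $\theta<1$, we get $\|M_u^n|_{X_0}\|\lesssim\theta^n$ uniformly for $u$ in a complex neighbourhood of $p$.

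Since $M_uT-T\in X_0$, the polynomials $u\mapsto M_u^nT$ converge uniformly on that neighbourhood at rate $\theta^n$. The limit is holomorphic, and it equals $T_u$ for real $u$ by (5). This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1 The upper bound

The last paragraph and Cauchy's estimates give $\|C-D(M_u^nT)\|_\infty\lesssim\theta^n$. We have
$$(M_u^nT)[I]=\sum_{|w|=n}u_w\,\mu(f_wI),\qquad |Du_w|\lesssim n^kp_w .$$
Hence $|C[I]|\lesssim n^k\mu(I)+\theta^n$ for all $n\ge1$. Take the least $n\ge1$ with $\theta^n\le\mu(I)$, or let $n\to\infty$ if $\mu(I)=0$.

### 3.2 Reduction to an identity

We prove (1) by recovering $\mu$ exactly from finitely many copies of $C$:

**(R)** *There are an open interval $U$ meeting $J$, finitely many real numbers $c_j$, and increasing $C^1$ diffeomorphisms $g_j$ such that $\sum_jc_jC[g_jI]=\mu(I)$ for all compact intervals $I\subset U$.*

Given (R), choose a word $v$ with $\phi_vK\subset U$. Since $\mu(\phi_vI)\ge p_v\mu(I)$, inequality (1) holds with $G=\{g_j\circ\phi_v\}$.

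Let $\mathfrak m\subset\mathbb R[u_1,\dots,u_s]$ be the ideal of polynomials vanishing at $p$, and put
$$\mathcal A=\mathbb R[u_1,\dots,u_s]/\mathfrak m^{k+1}.$$
This algebra is finite-dimensional. It is spanned by the $u_w$, and each $u_w$ is a unit. Choose $Q\in\mathfrak m^k$ with $DQ=1$. For every smooth function $F$ and every polynomial $\widetilde Q$ equal to $Q$ in $\mathcal A$, Leibniz's rule gives
$$D(\widetilde QF)=F(p).\tag{7}$$

### 3.3 Uniquely coded points: cases (i), (iv) and (v)

The following lemma is related to the Vandermonde argument in [JS, §3].

**Lemma 1.** *Suppose that $\omega$ is the only coding of $\pi(\omega)$. Fix $n$ and put $w^j=\omega_{j+1}\cdots\omega_n$ for $0\le j\le n$. If $Q=\sum_jc_ju_{w^j}$ in $\mathcal A$, then (R) holds with $g_j=\phi_{w^j}$.*

*Proof.* Let $z=\pi(\omega_{n+1}\omega_{n+2}\cdots)$. If $v\ne w^j$ has the same length as $w^j$, then $f_v\phi_{w^j}(z)\notin J$, since otherwise $\pi(\omega)$ would have a second coding. So for a small open interval $U\ni z$, all these sets $f_v\phi_{w^j}U$ miss $J$.

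From $\mu_u=\sum_{|v|=n-j}u_v\,\mu_u\circ f_v$ we get
$$\mu_u(\phi_{w^j}I)=u_{w^j}\,\mu_u(I)\qquad(I\subset U).\tag{8}$$
Multiply by $c_j$, sum over $j$, and apply (7). ∎

*Case (v).* Suppose that only $\phi_i$ fixes $a$; the case of $b$ is symmetric. If $a=\phi_j(y)$ with $y\in J$, then $a\ge\phi_j(a)\ge a$, so $j=i$ and $y=a$. Thus $iii\cdots$ is the only coding of $a$. Take $n=k$, and take $Q$ to be a multiple of $(u_i-p_i)^k$. It is a linear combination of $1,u_i,\dots,u_i^k$, so Lemma 1 applies.

*Case (i).* The two fixed points differ, and $D((u_i-p_i)^k)=\pm k!\,\beta_k\ne0$. So this is a special case of (v).

*Case (iv).* Let $B_i$ be the word $1\,2\cdots(s+1)\,i$. Let $\Omega$ be the set of all shifts of infinite concatenations of the $B_i$. It is compact and shift-invariant, and contains no constant sequence. We claim that under the OSC
$$\min\{|\pi(\omega)-\pi(\omega')|:\ \omega\in\Omega,\ \omega'\text{ any sequence with }\omega_1'\ne\omega_1\}>0.\tag{9}$$
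Indeed, $J\subset\overline O$, so $\pi(\omega)=\pi(\omega')$ would force $\pi(\omega_2\omega_3\cdots)$ to be an endpoint of $O$. That endpoint is then $a$ or $b$, and the OSC allows only one map to fix it. By the argument for (v), the sequence $\omega_2\omega_3\cdots$ would be constant, which is impossible. Compactness gives (9).

Changing the $\phi_i$ by at most a small $\eta$ on $K$ changes $\pi$ by at most $\eta/(1-\lambda^{-1})$. So (9) persists under small perturbations. By shift-invariance, (9) implies that every $\omega\in\Omega$ is the only coding of $\pi(\omega)$.

The elements $u_B$, where $B$ runs over finite concatenations of the $B_i$ including the empty one, span a subalgebra of $\mathcal A$. It contains the unit $\sum_iu_{B_i}=u_1\cdots u_{s+1}$. Being finite-dimensional, it contains the inverse of this unit, and hence every $u_i$. So it equals $\mathcal A$.

Let $w$ be a nonempty concatenation. If the $u_v$, with $v$ a suffix of $w$, span a proper subspace of $\mathcal A$, then some $u_{Bw}=u_Bu_w$ lies outside that subspace. Replace $w$ by $Bw$. After finitely many steps the suffixes span $\mathcal A$. Now apply Lemma 1 with $\omega=www\cdots$ and $n=|w|$.

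### 3.4 A common slope: case (ii)

Write $r_i=r$. For a continuous function $h$ that is constant near $\pm\infty$, let $\widehat h(z)=\int e^{zx}\,dh(x)$. This entire function determines the increments of $h$. Put $(\Theta F)(z)=F(z/r)$ and $P_u(z)=\sum_iu_ie^{t_iz}$. Self-similarity gives
$$\Theta\widehat T_u=(\Theta P_u)\,\widehat T_u.\tag{10}$$

Let $\mathbb F$ be the field of quotients of finite sums $\sum_jc_je^{x_jz}$ with real $c_j,x_j$. It is a $\Theta$-invariant field of meromorphic functions. List the functions
$$\partial_u^{\mathbf n}\widehat T_u\big|_{u=p}\Big/\widehat T\qquad(|\mathbf n|\le k)$$
as $e_1,\dots,e_N$, in order of nondecreasing $|\mathbf n|$. Let $V_j$ be the $\mathbb F$-span of $e_1,\dots,e_j$, with $V_0=0$. Differentiating (10) and dividing by $\Theta\widehat T$ gives
$$\Theta e_j-e_j\in V_{j-1}.$$
In particular $\Theta V_j\subset V_j$.

We now use the minimal-relation argument familiar from difference algebra. Let $V\subset V_N$ be the $\mathbb F$-span of the functions $\Theta^m(\widehat C/\widehat T)$, $m\ge0$. It is nonzero, because $C\not\equiv0$ and $C(-\infty)=0$.

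Take the least $j$ with $V\cap V_j\ne0$. This intersection contains a nonzero element $X\in e_j+V_{j-1}$. Then
$$\Theta X-X\in V\cap V_{j-1}=0 .$$
The Laurent series of $X$ at $0$ shows that $X$ is constant. It is real on the real axis, so $1\in V$.

By (10), $\Theta^m\widehat T/\widehat T$ is a nonzero element of $\mathbb F$. Hence $\widehat T$ is an $\mathbb F$-linear combination of the $\Theta^m\widehat C$. Clear denominators, and divide by the term of the common denominator with the least exponent. This gives a finite identity
$$\Big(1+\sum_lb_le^{y_lz}\Big)\widehat T=\sum_jc_je^{x_jz}\,\Theta^{m_j}\widehat C,\qquad y_l>0 .$$
Inverting the transform, we obtain
$$\mu(I)+\sum_lb_l\,\mu(I-y_l)=\sum_jc_j\,C\big[r^{m_j}(I-x_j)\big].$$
If $I$ lies in a small neighbourhood of $a$, then every $I-y_l$ misses $J$. This proves (R).

### 3.5 Algebraically independent parameters: case (iii)

Let $\Gamma$ be the group generated by the $\phi_i$. Each $g\in\Gamma$ has a unique expression
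$$g(x)=\kappa x+\sum_iF_it_i ,$$
where $\kappa$ is a Laurent monomial in $r_1,\dots,r_{s+1}$ and the $F_i$ are integer Laurent polynomials in these numbers. Let $\deg g$ be the total degree of $\kappa$. This grades the group algebra $R=\mathbb R[\Gamma]$.

Comparing values at large $x$ defines a bi-invariant total order on $\Gamma$, so $R$ has no zero divisors. The group $\Gamma$ is solvable, hence amenable. Tamari's theorem (see [BK, Theorem A.1]) says that a group algebra of an amenable group, if it has no zero divisors, is an Ore domain. Thus $R$ embeds in a division ring $\mathbb D$ in which every finite set has a common left denominator and a common right denominator in $R$.

Put $P=\sum_i\phi_i\otimes u_i\in R\otimes\mathcal A$, so that $P^m=\sum_{|w|=m}\phi_w\otimes u_w$.

**Lemma 2.** *The powers $P^m$, $m\ge0$, span $\mathbb D\otimes\mathcal A$ as a left vector space over $\mathbb D$.*

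*Proof.* Otherwise a nonzero left-linear functional vanishes on all of them. In coordinates given by a basis of $\mathcal A$, it has the form $(y_l)\mapsto\sum_ly_lx_l$. Clearing denominators on the right, we may assume that $x_l\in R$. Expanding the $x_l$ in group elements gives a finite set $\Gamma_0\subset\Gamma$ and linear forms $X_g:\mathcal A\to\mathbb R$, not all zero, such that
$$\sum_{|w|=m}\ \sum_{g\in\Gamma_0}X_g(u_w)\,\phi_wg=0\qquad(m\ge0).\tag{11}$$

Choose $m_0\ge0$ such that every monomial in the $r_i$ occurring in some $g(0)$, $g\in\Gamma_0$, has degree at least $-m_0$. If $|w|>m_0$, the part of
$$\phi_wg(0)=t_{w_1}+r_{w_1}t_{w_2}+\dots+r_w\,g(0)$$
of degree zero in the $r_i$ is $t_{w_1}$. So the group element $\phi_wg$ determines $w_1$. By induction, for $|w|=n+m_0$ it determines the first $n$ letters of $w$.

Hence (11) with $m=n+m_0$ splits according to these first $n$ letters. Cancelling the corresponding map on the left, we get
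$$\sum_{|v|=m_0}\ \sum_{g\in\Gamma_0}X_g(Yu_v)\,\phi_vg=0$$
for $Y=u_w$, where $w$ is any word. By linearity this holds for all $Y\in\mathcal A$.

Take for $Y$ a monomial in $u-p$ of maximal degree such that some $X_g(Y)\ne0$. Then $X_g(Yu_v)=p_vX_g(Y)$ for all $g$ and $v$. Therefore
$$\Big(\sum_ip_i\phi_i\Big)^{m_0}\ \sum_gX_g(Y)\,g=0 .$$
This is impossible, because $R$ has no zero divisors. ∎

By Lemma 2, after clearing denominators on the left, there is a finite identity
$$\sum_m\xi_mP^m=\eta\otimes Q,\qquad \xi_m,\eta\in R,\quad\eta\ne0 .$$
Each $P^m$ is homogeneous of degree $m$. Passing to a graded component, we may assume that all group elements in the support of $\eta=\sum_h\eta_hh$ have the same degree.

Let $R$ act on signed measures by push-forward, and write $\sum_m\xi_m=\sum_gc_gg$. Since $\sum_iu_i\phi_i$ fixes $\mu_u$, for each $I$ we obtain
$$\sum_gc_g\,\mu_u(g^{-1}I)=Q(u)\sum_h\eta_h\,\mu_u(h^{-1}I)+O(|u-p|^{k+1}).$$
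All terms are analytic in $u$. Applying $D$ and (7) gives
$$\sum_gc_g\,C[g^{-1}I]=\sum_h\eta_h\,\mu(h^{-1}I).\tag{12}$$

We claim that the points $h(a)$, for $\eta_h\ne0$, are distinct. It suffices to show that an element $g$ of degree zero fixing $a$ is the identity. We have $a=t_i/(1-r_i)$ for some $i$. Comparing coefficients of $t_i$ in $g(a)=a$ gives the identity of Laurent polynomials $1-\kappa=(1-r_i)F_i$. Setting $r_i=1$ shows that $\kappa$ is a power of $r_i$. As its degree is zero, $\kappa=1$, and so $g$ is the identity.

Let $h_0$ be the element of the support of $\eta$ with the least value at $a$. Then $h^{-1}h_0(a)<a$ for every other $h$ in the support. Apply (12) to $h_0I$, with $I$ in a small neighbourhood of $a$. The right side becomes $\eta_{h_0}\mu(I)$. This proves (R) and completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

### 4.1 Parts 1 and 2

Theorem A gives $C\in\mathcal C^\alpha$ for $\alpha<\alpha_*$. If $C\in\mathcal C^\alpha$, then (1) gives $\mu(I)\lesssim|I|^\alpha$, so $\alpha\le\alpha_*$. This proves part 1.

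The two bounds of Theorem B give, for every $x$,
$$H_C(x)\ge\ell(x),\qquad\min_{g\in G}H_C(gx)\le\ell(x).\tag{13}$$
For the second inequality we may assume $x\in J$. Take radii realising the lower limit $\ell(x)$, and pass to a subsequence along which the same $g$ works in (1).

Put $E_\alpha=\{\ell\le\alpha\}$. Then
$$\{H_C\le\alpha\}\subset E_\alpha\subset\bigcup_{g\in G}g^{-1}\{H_C\le\alpha\}.$$
Diffeomorphisms preserve Hausdorff dimension, so part 2 follows.

### 4.2 Exact level sets

We use the convention $\dim_H\varnothing=-\infty$.

**Lemma 3.** *Suppose that $\dim_HE_\alpha\le\delta$, and that $\dim_HE_\beta<\delta$ for all $\beta<\alpha$. Suppose also that $E_\alpha$ carries a probability measure $\nu$ vanishing on all sets of dimension less than $\delta$. Then $\dim_H\{H_C=\alpha\}=\delta$.*

*Proof.* The upper bound follows from (13). The sets $g^{-1}E_{\alpha-1/n}$ are $\nu$-null. So for $\nu$-almost every $x$ and all $g\in G$ we have $H_C(gx)\ge\ell(gx)\ge\alpha$. By (13), $H_C(gx)=\alpha$ for some $g\in G$. Thus $\bigcup_gg^{-1}\{H_C=\alpha\}$ has full measure, and so has dimension at least $\delta$. ∎

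We also need the standard bound
$$\dim_HE_\beta\le q\beta-\tau(q)\qquad(q>0).\tag{14}$$
To see it, write $mI$ for the interval concentric with $I$ and $m$ times as long. Each point of $E_\beta$ lies in arbitrarily small dyadic intervals $I$ with $\mu(3I)\ge|I|^{\beta+\varepsilon}$. There are at most $2^{n(q\beta+q\varepsilon-\tau(q)+o(1))}$ such intervals in $\mathcal D_n$. This gives (14), and shows that $E_\beta$ is empty if the right side of (14) is negative.

### 4.3 Part 3

The measure we need is due to Feng [F1]. We include a construction, using an inequality of Peres and Solomyak [PS] and Patterson's limiting procedure.

Fix $q>1$, and write $\Sigma_n=\Sigma_n(q)$. For $I\in\mathcal D_n$, the words $w\in W_{2^{-n}}$ with $\phi_wK\cap I\ne\varnothing$ have total weight at most $\mu(3I)$. For each such $w$, the sets $K\cap f_wI'$, $I'\in\mathcal D_{n+m}$, are disjoint intervals of length $\lesssim2^{-m}$. Hence $\sum_{I'}\mu(f_wI')^q\lesssim\Sigma_m$. By (3) and Jensen's inequality,
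$$\sum_{I'\in\mathcal D_{n+m},\ I'\subset I}\mu(I')^q\lesssim\mu(3I)^q\,\Sigma_m.\tag{15}$$
Summing over $I$ gives $\Sigma_{n+m}\lesssim\Sigma_n\Sigma_m$. Fekete's lemma then gives $\Sigma_n\gtrsim2^{-n\tau(q)}$.

Let $x_I$ be the midpoint of $I$. For $t<\tau(q)$, let $\nu_t$ be the probability measure proportional to
$$\sum_{n\ge0}2^{nt}\sum_{I\in\mathcal D_n}\mu(I)^q\,\delta_{x_I}.$$
The normalising constant $\sum_n2^{nt}\Sigma_n$ is finite and tends to infinity as $t\uparrow\tau(q)$. So (15) gives
$$\limsup_{t\uparrow\tau(q)}\nu_t(I)\lesssim2^{n\tau(q)}\mu(3I)^q\qquad(I\in\mathcal D_n).$$
Let $\nu$ be a weak limit point as $t\uparrow\tau(q)$. Applying the last bound to $I$ and its two neighbours gives
$$\nu(I)\lesssim2^{n\tau(q)}\mu(5I)^q\qquad(I\in\mathcal D_n).\tag{16}$$

Now let $\alpha=\tau'(q)$ and $\varepsilon>0$. By (16), for $\eta>0$ the intervals $I\in\mathcal D_n$ with $\mu(5I)\ge2^{-n(\alpha-\varepsilon)}$ have total $\nu$-mass at most
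$$2^{n(\tau(q)-\tau(q+\eta)+\eta(\alpha-\varepsilon)+o(1))}.$$
Those with $\mu(5I)\le2^{-n(\alpha+\varepsilon)}$ have total mass at most
$$2^{n(\tau(q)-\tau(q-\eta)-\eta(\alpha+\varepsilon)+o(1))}.$$
For small $\eta$ both bounds are summable in $n$. By the Borel–Cantelli lemma, $\mu$ has local dimension $\alpha$ at $\nu$-almost every point.

By (16) and the mass distribution principle, $\nu$ vanishes on sets of dimension less than $\delta=q\alpha-\tau(q)$. Lemma 3 and (14) prove part 3.

### 4.4 Part 4

The function $\tau_0$ is concave, with $\tau_0(1)=0$ and $\tau_0(0)\ge-1$. So $\tau_0(q)\le q-1$ for $q\ge1$, and (2) gives $\tau=\tau_0$ on $[1,\infty)$. For $0<q<1$, formula (3) and the subadditivity of $x\mapsto x^q$ give
$$\Sigma_n(q)\lesssim\sum_{w\in W_{2^{-n}}}p_w^q\asymp2^{-n\tau_0(q)},$$
so $\tau(q)\ge\tau_0(q)$.

Put $\tau_0^*(\beta)=\inf_q(q\beta-\tau_0(q))$. For $\beta\le\tau_0'(0)$ the infimum may be taken over $q>0$, so (14) gives $\dim_HE_\beta\le\tau_0^*(\beta)$. The function $\tau_0^*$ equals $-\infty$ below $\alpha_-=\min_i\log p_i/\log r_i$. On $[\alpha_-,\tau_0'(0)]$ it is strictly increasing, with values in $[0,1]$. It remains to supply the measure in Lemma 3.

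If $\alpha=\tau_0'(q)$ with $q\ge0$, put $\tilde p_i=p_i^qr_i^{-\tau_0(q)}$. If $\alpha=\alpha_-$, take the limit of these weights as $q\to\infty$. In both cases
$$\frac{\sum\tilde p_i\log p_i}{\sum\tilde p_i\log r_i}=\alpha,\qquad\frac{\sum\tilde p_i\log\tilde p_i}{\sum\tilde p_i\log r_i}=\tau_0^*(\alpha).$$
Let $\nu$ be the self-similar measure with weights $\tilde p$. The law of large numbers and the inequality $\mu(\phi_wK)\ge p_w$ give $\nu(E_\alpha)=1$.

By Hochman's theorem [Ho], exponential separation implies that $\nu$ is exact dimensional, with dimension the minimum of $1$ and the second ratio above. If some weights vanish, we apply the theorem to the remaining maps; the case of a single map is trivial. So $\nu$ has dimension $\tau_0^*(\alpha)$, and Lemma 3 proves part 4.

### 4.5 Part 5

Under the OSC, since the measures have no atoms, $\mu_u(\phi_wI)=u_w\mu_u(I)$ for every word $w$ and every $I\subset[a,b]$. Take $U$, $c_j$ and $w^j$ from the proof of case (iv). Fix a compact interval $I_0\subset U\cap[a,b]$ with $\mu(I_0)>0$. By (8) and (7), for every word $w$,
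$$\sum_jc_j\,C[\phi_w\phi_{w^j}I_0]=D\Big(\sum_jc_ju_{w^j}\cdot u_w\,\mu_u(I_0)\Big)=p_w\,\mu(I_0).$$
Hence $\operatorname{osc}(C,\phi_w[a,b])\gtrsim p_w$.

The intervals $\phi_w[a,b]$, $w\in W_r$, have disjoint interiors and lengths $\asymp r$. So for $x\in J$, boundedly many of them meet $B(x,r)$. One of these has $p_w\gtrsim\mu(B(x,r))$, and it lies in $B(x,2r)$. Therefore
$$\operatorname{osc}(C,B(x,2r))\gtrsim\mu(B(x,r)),$$
which gives $H_C(x)\le\ell(x)$. The reverse inequality is in (13), and both sides are infinite off $J$. ∎
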